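# Hotelling's T² without symmetry: triangular arrays and growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou characterized the fixed laws, in a fixed dimension, for which Hotelling's $T^2$ is asymptotically chi-square. We let the law and the dimension $p$ vary with the sample size $n$. For fixed $p$ and arbitrary laws, the chi-square limit is equivalent to a matrix-normalized central limit theorem. For $p\to\infty$, possibly proportionally to $n$, we give necessary and sufficient conditions for the $F$ approximation, assuming second moments and a lower bound on the smallest sample eigenvalue. Neither symmetry nor independence of coordinates is required. As an application, $p=o(n^{2/3})$ is the sharp range of validity for centered isotropic laws with bounded third marginal moments.

## 1. Results

For each $n$, let $X,X_1,X_2,\dots$ be iid with law $\mu_n$ on $\mathbb R^p$, where $p=p_n<n$. We translate the tested location to $0$. Put
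$$S_m=\sum_{i\le m}X_i,\quad C_m=\sum_{i\le m}X_iX_i^\top,\quad Q_m=S_m^\top C_m^\dagger S_m,\quad p_{ij}=X_i^\top C_n^\dagger X_j .$$
The matrix $(p_{ij})$ is an orthogonal projection, and $Q_n=\sum_{i,j}p_{ij}\le n$. The numbers $h_i=p_{ii}$ are the *leverages*.

Let $H_n=n\bar X^\top\widehat\Sigma^{-1}\bar X$ be Hotelling's statistic, with $H_n=\infty$ if the sample covariance $\widehat\Sigma$ is singular. Then $H_n<\infty$ exactly when $C_n$ is invertible and $Q_n<n$, and in that case
$$H_n=\frac{(n-1)Q_n}{n-Q_n}.\tag{1.1}$$
Let $\Delta_n$ be the Kolmogorov distance between $\frac{n-p}{p(n-1)}H_n$ and $F_{p,n-p}$, its law for centered Gaussian data. For fixed $p$, $\Delta_n\to0$ means $H_n\Rightarrow\chi_p^2$.

### Previous results

* **Fixed law and dimension.** Wang and Zhou [WZ] proved, for a full law, that $H_n\Rightarrow\chi^2_p$ if and only if $X$ is centered and in the generalized domain of attraction of the normal law (GDAN). This extended Giné–Götze–Mason [GGM] ($p=1$) and Giné–Götze [GG] (symmetric laws).
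* **Triangular arrays.** For $p=1$, Li, Liu, Shao, Shi and Xu [LLSSX] characterized the normal limit of the *signed* ratio $S_n/\sqrt{C_n}$ for independent arrays.
* **Growing dimension.** Li, Pan and Zhou [LPZ], improving on [PZ], treat iid coordinates with a fixed law $\zeta$. For symmetric $\zeta$ and $\limsup p/n<1$, they show that $\Delta_n\to0$ is equivalent both to (1.4) below and to normal attraction. For nonsymmetric standardized $\zeta$ and $p/n\to\gamma\in(0,1)$, they show that $x^{5/2}\mathbb P(|\zeta|>x)\to0$ is sufficient but not necessary. Boot and Ligtenberg [BL] obtain a normal limit for $Q_n$ under reflection symmetry.

To my knowledge, no necessary and sufficient condition was known without symmetry, either for multivariate arrays or in growing dimension.

### New results

**Theorem 1.** *Fix $p$ and let the laws $\mu_n$ be arbitrary. Then $H_n\Rightarrow\chi_p^2$ if and only if there are deterministic invertible matrices $A_n$ with $A_nS_n\Rightarrow N(0,I_p)$. The equivalence also holds along any subsequence.*

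For a fixed full law, the second condition says that $X$ is centered and in GDAN. So Theorem 1 contains the main theorem of [WZ].

The proof in [WZ] uses the fact that tightness of $Q_n$ bounds its moments, and this fails for arrays. For example, let $X=\pm n^2$ with probability $(\log n)/(4n)$ each, and $X=1$ otherwise. Then $Q_n\Rightarrow\chi_1^2$, but $\mathbb EQ_n\ge(1+o(1))\sqrt n$.

In growing dimension we assume that $\Sigma_n=\mathbb EXX^\top$ is finite and invertible and that, for some constant $K$,
$$\mathbb P\big(n\Sigma_n\le K\,C_{n-3}\big)\ge1-Kn^{-3}.\tag{1.2}$$
This holds, with exponentially small failure probability, in each of the following cases:

* $\|\langle X,v\rangle\|_{L^2}\le L\|\langle X,v\rangle\|_{L^1}$ for all $v$, and $p\le c(L)n$ [KM, Theorem 1.4];
* the coordinates are iid with a fixed law of mean $0$ and variance $1$, and $\limsup p/n<1$ [T].

**Theorem 2.** *Let $p\to\infty$ and assume (1.2). Consider the conditions*
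$$n^2\,\mathbb Ep_{12}=o(\sqrt p),\tag{1.3}$$
$$\mathbb E\sum_i(h_i-p/n)^2=o(p).\tag{1.4}$$

*(a) $\Delta_n\to0$ if and only if (1.3) and (1.4) both hold.*

*(b) $(Q_n-p)\big/\big(2\sum_{i\ne j}p_{ij}^2\big)^{1/2}\Rightarrow N(0,1)$ if and only if (1.3) holds.*

Condition (1.3) replaces "$\mathbb EX=0$". Formula (2.5) expresses it through squared norms of weighted odd moments. Part (b) identifies exactly how far the symmetry used in [BL] can be relaxed in the iid setting under (1.2).

**Corollary 3.** *Suppose $\mathbb EX=0$, $\mathbb EXX^\top=I$ and $\sup_n\sup_{|v|=1}\mathbb E|\langle X,v\rangle|^3<\infty$. If $p=o(n^{2/3})$, then $\Delta_n\to0$. There are $c>0$ and uniformly sub-Gaussian laws of this kind for which, in the range $p\le cn$, $\Delta_n\to0$ only if $p=o(n^{2/3})$.*

Theorem 2 does not cover infinite variance or $p/n\to1$, where [LPZ] have results for symmetric entries. I do not know whether (1.2) can be removed.

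We use the positive kernel (2.5) from [WZ] and [LPZ], and the fourth-moment strategy going back to [GGM]. The new ingredients are a ridge that restores uniform integrability (Section 3), and the tail, entropy and three-point estimates of Lemmas 4–6.

## 2. Adding observations

A *base* is a pair $(B,s)$, with $B$ positive definite and $s\in\mathbb R^p$. *Adding* $x$ replaces it by $(B+xx^\top,s+x)$. Put $b=B^{-1/2}s$ and $q=|b|^2$. To a point $x$ attach
$$z=B^{-1/2}x,\quad \alpha=(1+|z|^2)^{-1/2},\quad u=\alpha z,\quad y=\langle u,b\rangle,\quad \xi=\alpha-y.$$
Primes and subscripts refer to points $x',x_1,\dots$. For two points put $r=\langle u,u'\rangle$ and $D=1-r^2$. Since $|u|^2=1-\alpha^2$, we have $D\ge\max(\alpha^2,\alpha'^2)$.

The identities below follow from $(I+zz^\top)^{-1}=I-uu^\top$ and $(I-uu^\top)z=\alpha u$. First,
$$x^\top(B+xx^\top)^{-1}x=|u|^2,\qquad x^\top(B+xx^\top)^{-1}s=\alpha y,$$
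and adding $x$ changes $q$ by
$$\delta=1-\xi^2=|u|^2+2\alpha y-y^2.\tag{2.1}$$
A tilde denotes a value computed after $x'$ has been added. Then
$$\tilde\alpha=\frac\alpha{\sqrt D},\qquad \tilde y=\frac{y+r\xi'}{\sqrt D},\qquad \omega:=\tilde\alpha\,x^\top(B+x'x'^\top)^{-1}x'=\frac{\alpha'r}{\sqrt D}.\tag{2.2}$$
Adding both points changes $q$ by $\delta+\delta'+\vartheta$. This interaction term and the off-diagonal entry are
$$\vartheta=\frac{2r\xi\xi'-r^2(\xi^2+\xi'^2)}D,\qquad \kappa:=x^\top(B+xx^\top+x'x'^\top)^{-1}x'=\frac{\alpha\alpha'r}D.\tag{2.3}$$
Note that $|\kappa|\le1$ and $|\omega|\le1$. Adding a third point $x_3$ changes $r_{12}$ to
$$\tilde r_{12}=\frac{r_{12}-r_{13}r_{23}}{\sqrt{D_{13}D_{23}}}.\tag{2.4}$$

**All integrals are with respect to $\nu=n\mu_n$ in each variable.** Tensors carry the Euclidean norm. Expanding $1/D$ gives $\kappa=\sum_{k\text{ odd}}\langle\alpha u^{\otimes k},\alpha'u'^{\otimes k}\rangle$. Hence $\kappa$ is a positive semidefinite kernel, and
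$$\Lambda:=\iint\kappa=\sum_{k\text{ odd}}\|M_k\|^2,\qquad M_k=\int\alpha\,u^{\otimes k}.\tag{2.5}$$

## 3. Proof of Theorem 1

We use the classical criterion for row-wise iid arrays [K, Chapter 15]: $\sum_{i\le n}V_{i}\Rightarrow N(0,\Gamma)$ if and only if
$$n\mathbb P(|V|>\varepsilon)\to0\ \ (\varepsilon>0),\qquad n\mathbb E[V;|V|\le1]\to0,\qquad n\mathbb E[VV^\top;|V|\le1]\to\Gamma.$$
These conditions give $n\mathbb E[|V|^4;|V|\le1]\to0$. By Chebyshev's inequality, $\sum V_iV_i^\top\to\Gamma$ in probability. Taking $V_i=A_nX_i$ and using (1.1) proves sufficiency.

Now assume $H_n\Rightarrow\chi_p^2$. Then $C_n$ is invertible with probability tending to one, and $Q_n\Rightarrow\chi_p^2$. The argument applies verbatim along a subsequence.

**Step 1: a ridge.** *For each integer $J\ge1$ and all large $n$, there is a deterministic positive definite $R$ with*
$$\mathbb E\operatorname{tr}R(R+C_n)^{-1}\le4p/J,\qquad n\,\mathbb E\min(1,X^\top R^{-1}X)\le12pJ.\tag{3.1}$$

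Let $G_0,\dots,G_J$ be iid copies of $C_n$ conditioned to be invertible, and set $R^{-1}=\sum_{j=1}^JG_j^{-1}$. By exchangeability,
$$\operatorname{tr}R(R+G_0)^{-1}=\operatorname{tr}G_0^{-1}\Big(\sum_{j=0}^JG_j^{-1}\Big)^{-1}$$
has mean $p/(J+1)$.

If $a=X_{n+1}^\top C_n^{-1}X_{n+1}$, then $a/(1+a)$ is a leverage in a sample of size $n+1$. Such a leverage has mean at most $p/(n+1)$. Since $\min(1,a)\le2a/(1+a)$, we get $n\mathbb E\min(1,X^\top G_j^{-1}X)\le4p$ for large $n$. Hence $n\mathbb E\min(1,X^\top R^{-1}X)\le4pJ$.

By Markov's inequality, some realization of $R$ satisfies both bounds within a factor $3$. Removing the conditioning on $G_0$ adds $o(1)$. This proves (3.1).

**Step 2: moments.** For $m\in\{n-2,n-1,n\}$ put
$$q_m=S_m^\top(R+C_m)^{-1}S_m,\qquad \rho_m=\operatorname{tr}C_m(R+C_m)^{-1},\qquad Y_m=q_m-\rho_m.$$
First fix $J$, and choose coordinates in which $R=I$. Let $S_m'=\sum_{i\le m}X_i1_{\{|X_i|\le1\}}$ and $N=\#\{i\le n:|X_i|>1\}$. The matrix $(X_i^\top(R+C_m)^{-1}X_j)_{i,j\le m}$ lies between $0$ and the identity, so
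$$\sqrt{q_m}\le|S_m'|+\sqrt N.$$
By (3.1) and Rosenthal's inequality, $N$ and $S'_m-\mathbb ES'_m$ have bounded moments of every order.

The means $\mathbb ES_m'=(m/n)\mathbb ES_n'$ are bounded too. Indeed, $\mathbb P(N=0)\ge c_J>0$. So for a large constant $L$, with probability at least $c_J/2$ we have $N=0$, $\operatorname{tr}C_n\le L$ and $|S_n'-\mathbb ES_n'|\le L$. On that event
$$Q_n\ge q_n\ge(|\mathbb ES_n'|-L)_+^2/(1+L),$$
and $Q_n$ is tight. Thus all moments of $q_m$ are bounded for fixed $J$.

When $X_m$ is added to $(R+C_{m-1},S_{m-1})$, we have $\mathbb E|u|^2\le p/m$ and $y^2\le|u|^2q_{m-1}$. By (2.1), the three variables $q_m$ therefore differ by $o_{\mathbb P}(1)$ whenever they are tight. Since $q_n\le Q_n$, uniform integrability gives
$$\limsup_n\mathbb Eq_m^3\le\mathbb E(\chi_p^2)^3.$$

The right side does not depend on $J$. We may therefore let $J=J_n\to\infty$ so slowly that (3.1) holds and $\mathbb Eq_m^3$ stays bounded. Then $\varepsilon_n=\operatorname{tr}R(R+C_n)^{-1}\to0$ in probability, and $(1-\varepsilon_n)Q_n\le q_n\le Q_n$. Also, with $B=R+C_{m-1}$,
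$$\rho_m-\rho_{m-1}=u^\top B^{-1/2}RB^{-1/2}u\in[0,|u|^2].\tag{3.2}$$
So for all three values of $m$, $q_m\Rightarrow\chi_p^2$ and $\rho_m\to p$ in probability. The third-moment bound yields
$$\mathbb Eq_m\to p,\qquad \mathbb EY_m\to0,\qquad \mathbb EY_m^2\to2p.\tag{3.3}$$

**Step 3: leverages vanish.** From now on use the base $(B,s)=(R+C_{n-2},S_{n-2})$. Since $\mathbb EY_n=(1-1/n)\mathbb E\Lambda$, we have $\mathbb E\Lambda\to0$.

Let $m=n-1$ and $P=(X_i^\top(R+C_m)^{-1}X_j)_{i,j\le m}$. Put $w_i=\sum_{j\ne i}P_{ij}$, so that $Y_m=\sum_i w_i$. For $x=X_m$ we have $w_m=\alpha y$ and $P_{mm}=|u|^2$. By (2.1) and (3.2),
$$Y_m-2w_m=Y_{m-1}+u^\top Gu-y^2,\qquad G=I-B^{-1/2}RB^{-1/2},\quad 0\le G\le I.$$
Exchangeability gives
$$\mathbb EY_m^2-2\mathbb E\sum_i w_i^2=\tfrac mn\mathbb E\big[Y_{m-1}\langle M_1,b\rangle+\langle M_3,b\otimes G-b^{\otimes3}\rangle\big],$$
$$\mathbb E\sum_i w_iP_{ii}=\tfrac mn\mathbb E\langle M_3,b\otimes I\rangle.$$
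Both right sides are $O(\mathbb E[\Lambda^{1/2}(1+q)^{3/2}])$, which tends to $0$ by Cauchy–Schwarz. In particular, $\mathbb E\sum w_i^2\to p$. Since $\sum_i(w_i+P_{ii})^2=|P\mathbf 1|^2\le q_m$, (3.3) gives $\mathbb E\sum P_{ii}^2\to0$. That is, $\mathbb E\int|u|^4\to0$.

**Step 4: the normalization.** We also have $\mathbb E\int|u|^2\le2p$. By Markov's inequality we can choose a realization $B_n$ of $B$, with $\det B_n$ at most a median of $\det B$, for which
$$\int|u|^4\to0,\qquad M_1\to0,\qquad \operatorname{tr}RB_n^{-1}\to0,\qquad\int|u|^2\le8p.$$
Let $V=B_n^{-1/2}X$. Then $n\mathbb P(|V|>\varepsilon)\to0$, and $\Gamma_n=n\mathbb E[VV^\top;|V|\le1]$ is bounded. Hence $n\mathbb E[|V|^3;|V|\le1]\to0$. As $M_1=n\mathbb E[V/(1+|V|^2)]$, it follows that $n\mathbb E[V;|V|\le1]\to0$.

By Chebyshev's inequality, $B_n^{-1/2}BB_n^{-1/2}-\Gamma_n\to0$ in probability. Since $\mathbb P(\det B\ge\det B_n)\ge1/2$, we get $\liminf\det\Gamma_n\ge1$. So $\Gamma_n^{-1}$ is bounded. Apply the classical criterion along subsequences on which $\Gamma_n$ converges. It shows that $A_n=\Gamma_n^{-1/2}B_n^{-1/2}$ works. ∎

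## 4. Proof of Theorem 2

### 4.1 Conventions and basic bounds

Put $Z=(Q_n-p)/\sqrt p$ and $\eta=\mathbb EQ_n-p$. Since $\eta=n(n-1)\mathbb Ep_{12}+O(1)$, condition (1.3) says that $\eta=o(\sqrt p)$. Constants in $\lesssim$ depend only on $K$ unless stated otherwise.

For $m\in\{n-3,n-2,n-1\}$ let $\mathcal G_m=\{n\Sigma_n\le KC_m\}$. These events increase with $m$. Write $\mathbb E_m$ for expectation restricted to $\mathcal G_m$, with all quantities computed from the base $(C_m,S_m)$. Whenever we insert, remove or change one of these events, the quantity concerned is $O(n^3)$. By (1.2), the resulting error is $O(1)$.

On $\mathcal G_m$ we have $\int zz^\top\le KI$, and this persists when points are added. Hence
$$\int|z|^2\le Kp,\quad \int \frac{y^2}{\alpha^2}\le Kq,\quad \int r^2\,d\nu(x')\le K|u|^2,\quad \iint\langle z,z'\rangle^2\le K^2p.\tag{4.1}$$
For any tensor-valued $g$, Cauchy–Schwarz in each coordinate gives
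$$\Big\|\int g\otimes u\Big\|^2\le K\int\|g\|^2.\tag{4.2}$$
Define the symmetric kernel $W=\alpha\alpha'r^2/D^2$. From $D\ge\max(\alpha^2,\alpha'^2)$ we obtain $W\le\langle u,z'\rangle^2$, $W\le D\langle z,z'\rangle^2$ and $r^2\le D^2\langle z,z'\rangle^2$. Thus, for $\varepsilon\le1/2$,
$$\int W\,d\nu(x')\le K|u|^2,\qquad \iint(1+W)1_{\{D<\varepsilon\}}\lesssim\varepsilon p.\tag{4.3}$$

Since $p,q\le n$, (2.1) and (4.1) give $n^{-1}\int|\delta|\lesssim1$. So $\mathbb EQ_m=\mathbb EQ_n+O(1)$. For $m\le n-2$, exchangeability gives
$$\mathbb EQ_{m+2}-p=\frac{(m+2)(m+1)}{n^2}\,\mathbb E_m\Lambda+O(1).\tag{4.4}$$
Therefore
$$\eta\ge-O(1),\qquad \mathbb E_mq\lesssim p+|\eta|,\qquad \mathbb E_{n-2}\Lambda+\mathbb E_{n-3}\Lambda\lesssim1+|\eta|.\tag{4.5}$$

Finally, let $d=\sum h_i^2$ and $\sigma_n^2=2(1-\mathbb Ed/p)$. Deleting $X_l$ increases the other leverages by a total of at most $h_l$, so it changes $d$ by at most $2h_l$. The Efron–Stein inequality gives $\operatorname{Var}d\le4p$. Hence
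$$\frac2p\sum_{i\ne j}p_{ij}^2-\sigma_n^2\to0\quad\text{in }L^1.\tag{4.6}$$
By Cauchy–Schwarz,
$$(p+O(1))^2=\Big(\mathbb E_{n-1}\int|u|^2\Big)^2\le\mathbb E_{n-1}\int\alpha^2|u|^2\cdot\mathbb E_{n-1}\int|z|^2\le(p-\mathbb Ed)\,Kp.$$
Thus
$$\frac2K-o(1)\le\sigma_n^2=2\Big(1-\frac pn\Big)-\frac2p\,\mathbb E\sum_i\Big(h_i-\frac pn\Big)^2+o(1).\tag{4.7}$$
In particular, $\limsup p/n<1$.

### 4.2 A tail bound and the necessity of (1.3)

Let $\psi(y)=\min(y^2,\sqrt p)$, $f(y)=y\psi(y)$ and $\varphi(y)=y^2\psi(y)$. Put $U_m=\mathbb E_m\int\varphi(y)$.

**Lemma 4.** $U_{n-1}+U_{n-2}\lesssim p+\sqrt p\,|\eta|$.

*Proof.* In $\varphi(y)=yf(y)$, expand the factor $y=\alpha x^\top B^{-1}s$ as a sum over the observations in $s$. Exchangeability and (2.2) give
$$U_{n-1}=\tfrac{n-1}n\,\mathbb E_{n-2}\iint\omega f(\tilde y)+O(1).$$
We compare the integrand with $\alpha'rf(y)$. By (4.2) and $f^2\le\sqrt p\,\varphi$,
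$$\Big|\iint\alpha'rf(y)\Big|=\Big|\Big\langle M_1,\int f(y)u\Big\rangle\Big|\lesssim\Big(\Lambda\sqrt p\int\varphi(y)\Big)^{1/2}.$$
Let $v=|y|+|\xi'|$. Then $|\tilde y|\le v/\sqrt D$ and $|\tilde y-y|\le|r|v/\sqrt D$. Since $|f'|\le3\psi$ and $|\omega-\alpha'r|\le\alpha'|r|^3/\sqrt D$,
$$|\omega f(\tilde y)-\alpha'rf(y)|\le\frac{4\alpha'r^2}{D^2}f(v)\lesssim\frac{\alpha'r^2}{D^2}\big(1+|f(y)|+|f(y')|\big).$$
The kernel $\alpha'r^2/D^2$ is at most $\langle u,z'\rangle^2/\alpha$, and also at most $\langle z,u'\rangle^2/\alpha'$. By (4.1), Cauchy–Schwarz and $\psi^2\le\varphi$, the double integral of the last display is
$$\lesssim\int\frac{|u|^2}\alpha+\int\frac{|y|}\alpha\psi(y)\lesssim p+\Big(q\int\varphi(y)\Big)^{1/2}.$$
With (4.5), this gives
$$U_{n-1}\lesssim p+\big((p+\sqrt p\,|\eta|)\,U_{n-2}\big)^{1/2}.$$

In the other direction, $y=\sqrt D\,\tilde y-r\xi'$ implies $\varphi(y)\lesssim\varphi(\tilde y)+\sqrt p\,r^2\xi'^2$. Integrate $x$ against $\nu$ and $x'$ against $\mu_n=\nu/n$. Since $\iint r^2\xi'^2\lesssim p+q\le2n$, we get $U_{n-2}\lesssim U_{n-1}+\sqrt p$. The two inequalities prove the lemma. ∎

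**Lemma 5.** *If $Z$ is tight and all its subsequential limits have mean zero, then $\eta=o(\sqrt p)$.*

*Proof.* Let $F=\sqrt p+(Q_n-p)_+$, and let $F_i$ be the same quantity with $X_i$ deleted. Subadditivity of entropy and its variational formula [BLM, Chapter 4] give
$$\mathbb E\Big[F\log\frac F{\mathbb EF}\Big]\le\sum_i\mathbb E\Big[F\log\frac F{F_i}-F+F_i\Big]\le n\,\mathbb E\frac{(F-F_n)^2}{F_n}.$$
On $\mathcal G_{n-1}$ we have $|F-F_n|\le|\delta|$. Because $\delta\le1\le F_n$, we also have $|F-F_n|\le F_n$. Hence
$$\frac{(F-F_n)^2}{F_n}\le\min\Big(\frac{\delta^2}{\sqrt p},|\delta|\Big)\lesssim\frac{|u|^2+y^2+\varphi(y)}{\sqrt p}.$$
By Lemma 4, (4.1) and (4.5), the entropy is $\lesssim\sqrt p+|\eta|\lesssim\mathbb EF$. So $F/\mathbb EF$ is uniformly integrable.

This ratio has mean one, and $F/\sqrt p$ is tight. It follows that $\mathbb EF=O(\sqrt p)$, and hence $Z_+$ is uniformly integrable. Fatou's lemma for $Z_-$ now gives $\limsup\mathbb EZ\le0$. By (4.5), $\liminf\mathbb EZ\ge0$. ∎

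### 4.3 The variance term

In this subsection and the next, assume $\eta=o(\sqrt p)$. Then $\mathbb E_m\Lambda=o(\sqrt p)$ and $\mathbb E_mq\lesssim p$ for $m=n-2,n-3$. For fixed $L\ge2$ and large $n$, Lemma 4 gives
$$\mathbb E_{n-2}\int y^21_{\{|y|>L\}}\lesssim p/L^2.\tag{4.8}$$
Let $\mathcal B_L$ be the set of pairs with $|y|>L$, $|y'|>L$ or $D<L^{-4}$. By (4.1), (4.3) and (4.8),
$$\mathbb E_{n-2}\iint W(1+y^2+y'^2)\lesssim p,\qquad \mathbb E_{n-2}\iint_{\mathcal B_L}W(1+y^2+y'^2)\lesssim\frac p{L^2}.\tag{4.9}$$

**Lemma 6.** *For fixed $j\ge1$, the tensor $T_j=\int\alpha y\,u^{\otimes2j}$ satisfies $\mathbb E_{n-2}\|T_j\|^2=o(p)$.*

*Proof.* Let $g(y)=\max(-L,\min(y,L))$ and $T_j^L=\int\alpha g(y)u^{\otimes2j}$. By (4.2) and (4.8), $\mathbb E_{n-2}\|T_j\|^2\lesssim p$ and $\mathbb E_{n-2}\|T_j-T_j^L\|^2\lesssim p/L^2$. It therefore suffices to show, for fixed $L$, that
$$\mathcal I:=\mathbb E_{n-2}\langle T_j,T_j^L\rangle=\mathbb E_{n-2}\iint\alpha_1y_1\,r_{12}^{2j}\,\alpha_2g(y_2)=o(p).$$
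Expand $y_1$ as a sum over observations. With tildes denoting the addition of $x_3$, exchangeability gives
$$\mathcal I=\tfrac{n-2}n\,\mathbb E_{n-3}\iiint\kappa_{13}\,\tilde r_{12}^{\,2j}\,\tilde\alpha_2g(\tilde y_2)+O(L).$$
By (2.3) and (2.4), the integrand equals
$$\alpha_1\alpha_3r_{13}\,(r_{12}-r_{13}r_{23})^{2j}\,D_{13}^{-j-1}D_{23}^{-j}\,\tilde\alpha_2g(\tilde y_2).$$

*Reduction to finitely many terms.* Fix $\varepsilon\in(0,1/2)$. Choose a Taylor polynomial $\pi(r^2)$ of $(1-r^2)^{-j-1}$ such that $1-D^{j+1}\pi(r^2)\le\varepsilon|r|$ whenever $D\ge\varepsilon$. Its coefficients are positive, so $0\le D^{j+1}\pi(r^2)\le1$ always.

Replace $D_{13}^{-j-1}$ by $\pi(r_{13}^2)$, and insert the factor $1_{\{D_{23}\ge\varepsilon\}}$. The integrand changes by at most
$$L|\kappa_{13}|\,\tilde r_{12}^{\,2}\big(1_{\{D_{23}<\varepsilon\}}+1_{\{D_{13}<\varepsilon\}}+\varepsilon|r_{13}|\big).$$
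The integral of $\tilde r_{12}^{\,2}$ over either $x_1$ or $x_2$ is at most $K$. Using $|\kappa|\le1$, $|\kappa r|\le W$ and (4.3), the total change is $\lesssim L\varepsilon p$.

In the rest of the proof, constants may depend on $j,L,\varepsilon$. The modified integral is a fixed finite linear combination of terms
$$\iiint\alpha_1\alpha_3\,r_{12}^a\,r_{13}^k\,r_{23}^c\,\Psi=\langle M_{a+k},\Theta\rangle,\qquad \Theta=\iint\alpha_3r_{23}^c\,\Psi\;u_2^{\otimes a}\otimes u_3^{\otimes k}.$$
Here $a+c=2j$, $k\ge1$ and $a+k$ is odd. The function
$$\Psi(x_2,x_3)=1_{\{D_{23}\ge\varepsilon\}}D_{23}^{-j}\,\tilde\alpha_2g(\tilde y_2)$$
is bounded.

*Bounding $\Theta$.* There are three cases.

* If $a,c\ge1$, two applications of (4.2) give $\|\Theta\|^2\lesssim\iint r_{23}^2\lesssim p$.
* If $a=0$, then $c\ge2$, and $\|\Theta\|^2\lesssim\int\big(\int r_{23}^2\,d\nu(x_2)\big)^2d\nu(x_3)\lesssim p$.
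* If $c=0$, then $a=2j$ and $k$ is odd. By (2.2), $|\Psi-\alpha_2g(y_2)|\lesssim|r_{23}|(1+|y_2|+|y_3|)$. Two applications of (4.2) give $\|\Theta-T_j^L\otimes M_k\|^2\lesssim p+q$. Also $\|T_j^L\|^2\lesssim\int|u|^2\lesssim p$.

Every term is therefore $\lesssim\sqrt{\Lambda(p+q)}+\Lambda\sqrt p$, whose $\mathbb E_{n-3}$-expectation is $o(p)$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 7.** $\mathbb E_{n-2}\big|\iint\kappa\vartheta-2\iint\kappa^2\big|=o(p)$.

*Proof.* By (2.3) and symmetry in $x,x'$,
$$\iint(\kappa\vartheta-2\kappa^2)=2\iint W\,(yy'-2y\alpha'-r\xi^2),\qquad W=\sum_{j\ge1}j\,\alpha\alpha'r^{2j}.$$
Every tail of this series is at most $W$. Outside $\mathcal B_L$, a sufficiently late tail is at most $L^{-4}W$. By (4.9), it suffices to treat each fixed $j$. Up to the factor $2j$, its contribution is
$$\|T_j\|^2-2\Big\langle T_j,\int\alpha^2u^{\otimes2j}\Big\rangle-\Big\langle M_{2j+1},\int\alpha\xi^2u^{\otimes(2j+1)}\Big\rangle.$$
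By (4.2), $\|\int\alpha^2u^{\otimes2j}\|\lesssim\sqrt p$. So the first two terms are $o(p)$ in $L^1$, by Lemma 6.

In the third term, the region $|y|\le L$ contributes $\lesssim L^2\sqrt{\Lambda p}$, which is $o(p)$ in $L^1$. The region $|y|>L$ contributes at most $\iint_{\mathcal B_L}W\xi^2$, whose mean is $\lesssim p/L^2$. Let $n\to\infty$ and then $L\to\infty$. ∎

### 4.4 The central limit theorem

We use the characteristic-function form of Stein's method. Let $t$ range over a bounded interval, on which constants may now depend. Put $\tau=t/\sqrt p$ and $Z'=(q-p)/\sqrt p$. When $C_n$ is invertible, $Q_n-p=\sum_{i\ne j}p_{ij}$. Therefore
$$\mathbb E(Q_n-p)e^{itZ}=\tfrac{n-1}n\,\mathbb E_{n-2}\Big[e^{itZ'}\iint\kappa\,e^{i\tau(\delta+\delta'+\vartheta)}\Big]+O(1).\tag{4.10}$$

First consider the integral with $\vartheta$ omitted. Since $|\kappa-\alpha\alpha'r|\le W$, (4.2) and (4.3) give $\iint\kappa\,g(x)\overline{g(x')}\le2K\int|g|^2$ for complex $g$. Positive semidefiniteness of $\kappa$ then yields
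$$\Big|\iint\kappa\,e^{i\tau\delta}e^{i\tau\delta'}\Big|\le2\Lambda+4K\int|e^{i\tau\delta}-1|^2\lesssim\Lambda+\frac1p\int\big(|u|^2+y^2+\varphi(y)\big).$$
By Lemma 4, the mean of this bound is $o(\sqrt p)$.

Next, $|\kappa\vartheta|\lesssim W(1+y^2+y'^2)$. The quantity
$$\big|e^{i\tau(\delta+\delta')}(e^{i\tau\vartheta}-1)-i\tau\vartheta\big|$$
is at most $2|\tau\vartheta|$ everywhere. Outside $\mathcal B_L$ it is at most $C_L\tau^2|\vartheta|$, because $\delta,\delta',\vartheta$ are bounded there. By (4.9), its integral against $|\kappa|$ has mean $o(\sqrt p)$. With Lemma 7, (4.10) becomes
$$\mathbb E(Q_n-p)e^{itZ}=2i\tau\,\mathbb E_{n-2}\Big[e^{itZ'}\iint\kappa^2\Big]+o(\sqrt p).$$

Since $\kappa^2\le W$, the same splitting over $\mathcal B_L$ lets us reinsert $e^{i\tau(\delta+\delta'+\vartheta)}$ in the last integral, with mean error $o(p)$. The expectation on the right is thus $\mathbb E[e^{itZ}\sum_{i\ne j}p_{ij}^2]+o(p)$.

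By (4.6), $\chi_n(t)=\mathbb Ee^{itZ}$ satisfies $\chi_n'(t)=-\sigma_n^2t\,\chi_n(t)+o(1)$, uniformly on bounded intervals. Solving this equation gives
$$\mathbb Ee^{itZ}=e^{-\sigma_n^2t^2/2}+o(1)\qquad\text{under (1.3).}\tag{4.11}$$

### 4.5 Conclusion

(b) If (1.3) holds, the normal limit follows from (4.11), (4.6) and (4.7). Conversely, the normal limit and (4.6) make $Z$ tight with centered normal subsequential limits. Lemma 5 then gives (1.3).

(a) By passing to subsequences, we may assume that $p/n\to\gamma<1$. For Gaussian data, $Q_n/n$ has the $\mathrm{Beta}(\frac p2,\frac{n-p}2)$ law, so $Z\Rightarrow N(0,2(1-\gamma))$. By (1.1) and (1.2), $\Delta_n\to0$ is therefore equivalent to this same limit for the actual data.

If that limit holds, Lemma 5 gives (1.3). Then (4.11) forces $\sigma_n^2\to2(1-\gamma)$, which is (1.4) by (4.7). Conversely, (1.3) and (1.4) give the limit by (4.11) and (4.7). ∎

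## 5. Proof of Corollary 3

Along subsequences with constant $p$, Lyapunov's theorem and Theorem 1 apply. So assume $p\to\infty$. Hölder's inequality makes the $L^1$ and $L^2$ norms of linear forms comparable. Hence (1.2) holds for $p\le cn$.

**Sufficiency.** On $\mathcal G_m$ we have $B^{-1}\le(K/n)I$. Minkowski's inequality gives $\mathbb E|X|^3=O(p^{3/2})$. Hence, uniformly over unit vectors $v$,
$$\int|\langle z,v\rangle|^3=O(n^{-1/2}),\qquad \int|z|^3=O(p^{3/2}n^{-1/2}).$$
Since $|u|^4\le|z|^3$, we get $\mathbb E\sum h_i^2=o(p)$. This gives (1.4).

Since $\mathbb EX=0$, we have $M_1=\int\alpha^2z=-\int|u|^2z$. Hölder's inequality gives $|M_1|=O(p/\sqrt n)$. Also
$$\Lambda-|M_1|^2=\iint\frac{\alpha\alpha'r^3}D\le\iint|\langle z,z'\rangle|^3=O(p^{3/2}/n).$$
Thus $\Lambda=O(p^2/n)$, which is $o(\sqrt p)$ when $p=o(n^{2/3})$. By (4.4), condition (1.3) holds, and Theorem 2 applies.

**Sharpness.** Take independent uniform signs $\epsilon_1,\dots,\epsilon_p$ and set
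$$X=\big(\epsilon_1,\ \sqrt2\,1_{\{\epsilon_1=1\}}(\epsilon_2,\dots,\epsilon_p)\big).$$
This law is centered, isotropic and uniformly sub-Gaussian. For $B=C_{n-2}$ we have $B_{11}\le n$. Cauchy–Schwarz gives
$$\sqrt n\,|M_1|\ge|\langle M_1,B^{1/2}e_1\rangle|=\Big|\int\alpha^2\epsilon_1\Big|=\Big|\int|u|^2\epsilon_1\Big|.$$
When $\epsilon_1=-1$ we have $X=-e_1$, so $|u|^2\le K/n$ on $\mathcal G_{n-2}$. The right side is therefore at least $\int|u|^2-K$. Leverages sum to the rank, so this has $\mathbb E_{n-2}$-expectation $p+O(1)$.

Hence $\mathbb E_{n-2}\Lambda\ge(1-o(1))p^2/n$. If $\Delta_n\to0$, Theorem 2 and (4.4) force $p^2/n=o(\sqrt p)$, that is, $p=o(n^{2/3})$. ∎

## References

[BL] T. Boot, J. W. Ligtenberg, *Identification- and many moment-robust inference via invariant moment conditions*, arXiv:2303.07822.

[BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

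[GG] E. Giné, F. Götze, *On standard normal convergence of the multivariate Student t-statistic for symmetric random vectors*, Electron. Commun. Probab. 9 (2004).

[GGM] E. Giné, F. Götze, D. M. Mason, *When is the Student t-statistic asymptotically standard normal?*, Ann. Probab. 25 (1997).

[K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[KM] V. Koltchinskii, S. Mendelson, *Bounding the smallest singular value of a random matrix without concentration*, arXiv:1312.3580.

[LLSSX] X. Li, S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu, *Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays*, arXiv:2611.08137.

[LPZ] Y. Li, G. Pan, W. Zhou, *When is Hotelling's T² asymptotically F-distributed?*, arXiv:2610.12903.

[PZ] G. M. Pan, W. Zhou, *Central limit theorem for Hotelling's T² statistic under large dimension*, arXiv:0802.0082.

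[T] K. Tikhomirov, *The smallest singular value of random rectangular matrices with no moment assumptions on entries*, arXiv:1409.7975.

[WZ] S. Wang, W. Zhou, *Hotelling's T² and the generalized domain of attraction of the normal law*, arXiv:2611.14977.
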